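# Macroscopic Schrödinger Cat States in Second Harmonic Generation with Homodyne Detection of the Harmonic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quantum evolution of second harmonic generation at the revivals of a depleted coherent pump, in the limit of large mean photon number $n$. The two-mode state is found explicitly, with a proven norm error that decreases as a power of $n$. The first revival peaks at $gt\simeq(\ln n+5.355)/(2\sqrt{2n})$ and restores 63.9% of the pump energy, which explains earlier numerical data. The pump alone does not approach a Schrödinger cat state: its fidelity with every pure state tends to zero. Homodyne detection of the harmonic, however, leaves the pump in a squeezed cat state of amplitude of order $\sqrt n$, with mean fidelity tending to one and without postselection. A detector of any fixed nonzero efficiency heralds an unsqueezed cat with asymptotically the full input amplitude, at any fixed fidelity below one, with probability of order $1/\ln n$.

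## I. Introduction

Superpositions of two distant coherent states, or Schrödinger cat (SC) states, are a resource for optical quantum information processing [1]. A Kerr medium produces them from coherent light, but only at a very large nonlinear phase [2]. Measurements can relax this requirement. Known schemes combine a weaker Kerr interaction with postselected homodyne detection [3], or squeezed light with photon counting [4].

Quadratic media offer further routes. Gorshenin found numerically that counting the photons of a depleted down-conversion pump heralds a squeezed SC state [5]. Yanagimoto *et al.* proposed to prepare SC states by homodyne detection of the second harmonic [6]. We take this choice of measurement from them. Their scheme needs strong squeezing of both modes before and after the interaction, and it counters detector loss by preamplification.

In ordinary second harmonic generation, quantum noise makes the depleted pump revive [7, 8], and the revived field splits into two components [9]. Singh, Barinov, Amosov and Masalov [10] studied this state by quantum calculations for $n\le100$ and by classical trajectories for $n\le10^7$. They fitted the revival time by $gt_{\max}\approx2.8\,n^{-0.44}$ and observed an unexplained revived fraction of $(64\pm1)\%$. At $n=100$ they found an SC fidelity of 0.26 and a purity of 0.15, and they suggested that the process scales to macroscopic nonclassical states. On the analytical side, the Hamiltonian has been mapped to a sextic oscillator [11], and Nougmanov recently derived its central energy levels [12], leaving the dynamics open.

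In the present paper we determine the full quantum state at every revival of fixed order as $n\to\infty$. This yields the revival time and height. It also shows that the pump is a mixture of many SC states, which one quadrature measurement of the harmonic resolves. No squeezed input or photon counting is needed.

The mechanism is as follows. As in the theory of wave-packet revivals [13], the quantization rule allows whole periods to be removed from the evolution operator. Here each period leaves a factor $i^{N}$ at positive interaction energy and $(-i)^{N}$ at negative energy, where $N$ is the conserved excitation number. These factors turn the pump by $\pm\pi/2$, and the vacuum of the harmonic contains both signs of the energy coherently.

## II. Quantum Model

We use the lossless, phase-matched model of Ref. [10]:

$$
\hat H=-\hbar gK,\qquad K=\hat a_1^{\dagger2}\hat a_2+\hat a_1^2\hat a_2^\dagger,\qquad \Psi(\tau)=e^{i\tau K}|\sqrt n\,\rangle|0\rangle,\qquad \tau=gt. \tag{1}
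$$

The operator $\hat N=\hat n_1+2\hat n_2$ is conserved. Write $\hat a_1=\hat X+i\hat Y$ and $\hat a_2=\hat u+i\hat v$. In the basis $|v\rangle$ of eigenstates of $\hat v$ we have $\hat u=\frac i2\partial_v$. The pump displacement operator is $D(\cdot)$.

Put $\lambda=\sqrt{2n}$ and $R=\lambda/2$. Fix an integer $\ell\ge1$, the order of the revival, and a number $y_0>0$. We consider the times

$$
\lambda\tau=\ell\ln(8\lambda)+y,\qquad |y|\le y_0, \tag{2}
$$

and write $\Delta=\lambda\tau-2\ell$. For $|v|<R$ define $s$ by $v=R\tanh s$, and set

$$
\xi=e^{(s-y)/\ell},\qquad P(s)=\sqrt{\frac2\pi}\,\frac{\xi}{\ell}\,e^{-\xi^2/2},\qquad p(v)=\frac{P(s)\cosh^2s}{R}. \tag{3}
$$

Thus $P$ is the probability density of $s=y+\ell\ln|x|$ for a standard normal variable $x$, and $p$ is the corresponding density of $v$. Further, let

$$
\beta=\sqrt n\,\operatorname{sech}s,\qquad \mu=\frac{\xi(\Delta\operatorname{sech}s+\sinh s)}{2\sqrt2},\qquad \vartheta=\ell R\xi+\frac{(\ell-1)\pi}{4}. \tag{4}
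$$

Let $|0_s\rangle$ be the squeezed vacuum with positive wave function proportional to $\exp(-X^2/\cosh^2s)$, and define

$$
|C_v\rangle=\frac1{\sqrt2}\sum_{\sigma=\pm1}e^{-i\sigma\vartheta}\,D(\sigma^\ell\beta)\,D(i\sigma^{\ell+1}\mu)\,|0_s\rangle . \tag{5}
$$

For odd $\ell$ this is a squeezed SC state with components at $\pm\beta+i\mu$. For even $\ell$ the components lie at $\beta\pm i\mu$, and their separation is only of order $\ln n$.

**Theorem.** *There are $C,c>0$, depending only on $\ell$ and $y_0$, such that for all large $n$*

$$
\Big\|\Psi(\tau)-i^{\ell\hat N}\int_{-R}^{R}dv\,\sqrt{p(v)}\;|C_v\rangle|v\rangle\Big\|\le Cn^{-c}. \tag{6}
$$

The proof occupies Appendices 1–3. The next two consequences are proved in Appendix 4.

**Corollary 1 (revivals).** *Uniformly in $|y|\le y_0$,*

$$
\frac{\langle\hat n_1\rangle}{n}\to\rho_\ell(y)=\int P(s)\operatorname{sech}^2s\,ds. \tag{7}
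$$

For $\ell=1$ put $b=e^{-y}$ and $\mathcal M(b)=e^{b^2/2}\int_b^\infty e^{-x^2/2}dx$. The normal average of $(b^2+x^2)^{-1}$ is $\mathcal M(b)/b$. Differentiating this identity with $\mathcal M'=b\mathcal M-1$ gives

$$
\rho_1=\Big\langle\frac{4b^2x^2}{(b^2+x^2)^2}\Big\rangle=2b(1+b^2)\mathcal M(b)-2b^2 .
$$

As a function of $y$, $\rho_1$ is a convolution of log-concave functions. It is therefore log-concave, and since it is analytic and vanishes at $\pm\infty$, it has a single maximum. The maximum satisfies $(1+4b^2+b^4)\mathcal M(b)=3b+b^3$, so $b_*\approx0.778$. In any window (2) containing this point, the peak of the first revival is given by

$$
\frac{\langle\hat n_1\rangle_{\max}}n\to0.639\ldots,\qquad gt_{\max}=\frac{\ln(8\sqrt{2n}/b_*)+o(1)}{\sqrt{2n}} . \tag{8}
$$

Without the $o(1)$ term, Eq. (8) gives $0.463$ for $n=50$ and $0.352$ for $n=100$. These are the values reported in Ref. [10]. The fitted exponent $0.44$ reflects the logarithm in (8).

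**Corollary 2 (no SC state without a measurement).** *At the times (2), the largest eigenvalue of the pump density matrix is $O(n^{-c'})$ for some $c'>0$. The same bound holds for its purity and for its fidelity with any pure state.*

Increasing the pump energy therefore cannot cure the low fidelity found in Ref. [10].

## III. Homodyne Selection of Cat States

Let $\ell$ be odd. Then $i^{\ell\hat N}$ rotates the pump by $\ell\pi/2$ and reverses $\hat v$. We absorb these fixed operations into the definitions of the pump phase and of the detector reading.

**Corollary 3 (ideal detector).** *Measure $\hat v$. The distribution of the reading is within $O(n^{-c})$ of $p$ in $L^1$. The fidelity of the conditional pump state with the normalized state $|C_v\rangle$, averaged over all readings, is $1-O(n^{-2c})$.*

*Proof.* The two components of (5) have overlap of modulus $\exp(-2n\operatorname{sech}^4s)$, so $\int p\,\big|\|C_v\|^2-1\big|\,dv=O(n^{-1/4})$. With $c\le1/4$, the first claim follows from (6).

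Let $\Pi$ project, for each $|v|<R$, onto $|C_v\rangle|v\rangle$. Counting readings with $|v|\ge R$ as failures, the mean infidelity is $\|(1-\Pi)\Psi\|^2$. The operator $1-\Pi$ annihilates the approximating vector in (6). ∎

The amplitude $\beta$ is random but known, and $\beta/\sqrt n$ has a limiting distribution on $(0,1]$. For example, at $t_{\max}$ the probability that $\beta\ge\sqrt n/2$ tends to $0.83$. A displacement and a squeezer controlled by the reading convert $|C_v\rangle$ into a superposition of the coherent states $|\pm\sqrt n\operatorname{sech}^2s\rangle$.

Now let the detector have efficiency $\eta$, which includes any loss of the harmonic after the interaction. Its rescaled reading is $v'=v+w$, where $w$ is Gaussian noise of variance $\nu=(1-\eta)/(4\eta)$.

**Corollary 4 (inefficient detector).** *Fix $\eta\in(0,1]$ and let $1/\ln n\le\omega\le1$. Accept the reading if $|\Delta v'/R-1|\le\omega$. The acceptance probability is*

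$$
\frac{4\omega P(0)}{\ell\ln n}\,[1+o(1)].
$$

*Given acceptance, the mean infidelity with the unsqueezed SC state*

$$
\frac1{\sqrt2}\Big(e^{-i(\vartheta+\beta\mu)}|\beta+i\mu\rangle+e^{i(\vartheta+\beta\mu)}|-\beta+i\mu\rangle\Big) \tag{9}
$$

*is at most $\nu\omega^2e^{-2y/\ell}+o(1)$. The parameters are evaluated at $v'$, and $\beta=\sqrt n\,[1-O(\ln^{-2}n)]$.*

*Proof.* The acceptance probability, and its product with the conditional fidelity, are expectations of operators between 0 and 1. Replacing $\Psi$ by its approximation (6) changes them by $O(n^{-c})$, which is negligible compared with $\omega/\ln n$. We may also assume $|w|\le\ln n$.

In the window, $s=O(1/\Delta)$ and $\Delta\sim\frac\ell2\ln n$. The joint density of $(v',w)$ is $[1+o(1)]P(0)/R$ times the noise density. The window has length $2\omega R/\Delta$, which gives the stated probability.

Under a shift of $v$ by $w$, the vector $D(i\mu)|0_s\rangle$ changes by $O(n^{-1/3})$. To the same accuracy, $\vartheta$ and $\beta$ change by

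$$
\delta\vartheta=w\,\xi\cosh^2s,\qquad \delta\beta=-\sqrt2\,w\sinh s .
$$

We use $D(-i\mu)D(\sigma\delta\beta)D(i\mu)=e^{-2i\sigma\mu\delta\beta}D(\sigma\delta\beta)$ and $\langle0_s|D(\delta\beta)|0_s\rangle=\exp(-\delta\beta^2/2\cosh^2s)$. Overlaps of opposite components are exponentially small. Hence

$$
\langle C_v|C_{v+w}\rangle=\cos(\kappa w)\,e^{-w^2\tanh^2s}+o(1),\qquad \kappa=\frac{\delta\vartheta+2\mu\,\delta\beta}{w}=\xi\,(1-\Delta\tanh s). \tag{10}
$$

The infidelity is therefore at most $w^2(\kappa^2+2\tanh^2s)+o(1)$. In the window $|\kappa|\le\omega e^{-y/\ell}+o(1)$, and averaging over $w$ gives the bound. Finally, $|0_s\rangle=|0\rangle+O(s^2)$, which turns (5) into (9). ∎

The reason for this robustness is visible in (10). The harmonic can distinguish the two components through its quadrature $\hat u$, whose values differ by $\kappa$. This difference vanishes at $\tanh s=1/\Delta$, so near that reading the undetected light carries almost no information about the component.

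## IV. Conclusions

We have obtained the two-mode state of second harmonic generation at the pump revivals, with a proven error bound. It fixes the revival time and the 64% level observed in Ref. [10], and it shows that the SC fidelity of the unmeasured pump vanishes at large $n$. With one homodyne measurement, the same process converts coherent light into asymptotically pure macroscopic SC states in a time $gt\sim\ln n/(2\sqrt{2n})$.

The results are asymptotic, and we have not computed the constants in (6). We have also not determined the Wigner negativity of the unmeasured pump. The model has two modes and no loss during the interaction, and the output is as sensitive to pump loss as any large SC state. Since the phases in (5) grow as $\sqrt n$, predicting them requires $n$ and $gt$ to a relative accuracy of about $n^{-1/2}$, up to logarithms.

## Appendix 1

This appendix fixes the notation and proves the quantization rule.

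Let $\Lambda=n^\varepsilon$, with $n$ so large that $\Lambda\ge\ln n$. We write $A\lesssim B$ or $A=\tilde O(B)$ if the modulus or norm of $A$ is at most $C\Lambda^CB$, with $C$ depending only on $\ell$ and $y_0$. Finitely many such bounds occur. We can therefore fix $\varepsilon>0$ so small that every $\tilde O(n^{-1/4})$ below is $O(1/\Lambda)$.

Choose a smooth function $0\le\chi\le1$, equal to 1 on $[1/\Lambda,\Lambda]$ and supported in $[1/2\Lambda,2\Lambda]$, with $|\chi^{(j)}|\le C_j\Lambda^j$. Put $S=2\ell\ln(2\Lambda)+2y_0+2$, so that $e^S\lesssim1$.

Consider a sector $\hat N=N$ with $|N-n|\le\Lambda\sqrt n$. Identify $|N-2k\rangle|k\rangle$ with the Fock state $|k\rangle$ of the harmonic. Then $K$ becomes the symmetric tridiagonal operator $K_N$ with zero diagonal and

$$
\langle k+1|K_N|k\rangle=\sqrt{(k+1)(N-2k)(N-2k-1)},
$$

extended by zero to $2k>N$. Define

$$
M=N+\tfrac32,\qquad R_N=\sqrt{M/2},\qquad \lambda_N=2R_N,\qquad y_N=\lambda_N\tau-\ell\ln(8\lambda_N).
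$$

Then $y_N-y=\tilde O(n^{-1/2})$. *In Appendices 1 and 2 we drop the subscript $N$ from $R$, $\lambda$ and $y$.*

The following rule agrees with the intermediate-energy quantization condition of Ref. [12], and the reduction to a sextic oscillator is that of Ref. [11]. We include a proof with the uniform error bound that we need.

**Lemma 1.** *Let $E=Mx$ be an eigenvalue of $K_N$ with $1/2\Lambda\le|x|\le2\Lambda$. Then*

$$
e^{i\Theta(x)}=\big(i^Ne^{-i\pi/4}\big)^{\operatorname{sgn}x}+\tilde O(n^{-1/2}),\qquad \Theta(x)=Rx\Big(1+\ln\frac{8\lambda}{|x|}\Big). \tag{11}
$$

*Proof.* Conjugation by $(-1)^k$ reverses the sign of $K_N$. So it suffices to treat $x>0$, and $-E$ is also an eigenvalue.

Represent $\hat a_1^{\dagger m}\hat a_2^{\dagger k}|0,0\rangle$, with $m+2k=N$, by $w^m$. Then $K$ acts as $\partial_w^2+\frac12w^2(N-w\partial_w)$. Multiply the polynomial eigenfunction for $-E$ by $e^{-w^4/16}$ and put $w=2\sqrt R\,z$. We obtain a real decaying function $\psi$ of parity $(-1)^N$ satisfying

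$$
\psi''+\lambda^4q\psi=0,\qquad q=\delta+z^2-z^6,\qquad \delta=x/\lambda .
$$

Let $z_+\approx1$ be the positive zero of $q$, and let $A(z)=\lambda^2\int_z^{z_+}\sqrt q\,dz'$. We use two standard error bounds [14].

(i) *Simple turning point* (Ch. 11, Theorem 3.1). On $[\frac12,\infty)$ define $\zeta(z)$ by $\zeta\zeta'^2=-q$ and $\zeta(z_+)=0$. The decaying solution is proportional to $\zeta'^{-1/2}\mathrm{Ai}(\lambda^{4/3}\zeta)$. The errors in its value and derivative, relative to the Airy envelopes, are $O(\lambda^{-2})$ provided that $\int|\zeta|^{-1/2}|U|\,d\zeta$ is bounded, where $U=\zeta'^{-1/2}\partial_\zeta^2\zeta'^{1/2}$.

Here this holds uniformly for small $\delta$, because $z_+$ remains a simple zero and $U=O(\zeta^{-2})$ at infinity. After normalization we therefore have, at $z=\frac12$ and up to $O(\lambda^{-2})$,

$$
q^{1/4}\psi\simeq\cos(A-\pi/4),\qquad \lambda^{-2}q^{-1/4}\psi'\simeq\sin(A-\pi/4). \tag{12}
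$$

(ii) *Liouville–Green bound* (Ch. 6, Theorem 2.2). On an interval where $q>0$ there are solutions $q^{-1/4}e^{\pm iA}(1+e_\pm)$ with $|e_\pm|$ and $|e_\pm'|/(\lambda^2\sqrt q)$ at most $e^{V/\lambda^2}-1$. Here $V=\int|q^{-1/4}(q^{-1/4})''|\,dz$.

On $[0,\frac12]$ we have $V\le C\int(\delta+z^2)^{-3/2}dz\le C/\delta$. Since $q'(0)=0$, Eq. (12) also holds at $z=0$, with error $O(1/\lambda x)$. Parity requires $\psi'(0)=0$ for even $N$ and $\psi(0)=0$ for odd $N$. Thus

$$
e^{2iA(0)}=i(-1)^N+\tilde O(n^{-1/2}). \tag{13}
$$

It remains to expand $A(0)$. At $\delta=0$ we have $2A(0)=\pi\lambda^2/4=\pi M/2$. The substitution $r=\delta/z^2$ gives

$$
\frac{2}{\lambda^2}\frac{\partial A(0)}{\partial\delta}=\frac12\int_{r_1}^\infty\frac{dr}{\sqrt{r^3+r^2-\delta^2}}=\frac{\mathbf K}{\sqrt{r_1-r_3}} .
$$

The roots of the cubic are $r_{1,2}=\pm\delta-\delta^2/2+O(\delta^3)$ and $r_3=-1+O(\delta^2)$. The complete elliptic integral $\mathbf K$ has complementary modulus $k'^2=(r_1-r_2)/(r_1-r_3)=2\delta(1-\delta)+O(\delta^3)$. In the expansion

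$$
\mathbf K=\big(1+\tfrac14k'^2\big)\ln(4/k')-\tfrac14k'^2+O(k'^4|\ln k'|)
$$

the terms of first order in $\delta$ cancel against those of $(r_1-r_3)^{-1/2}$. The derivative is therefore $\frac12\ln(8/\delta)+O(\delta^2|\ln\delta|)$. Integrating,

$$
2A(0)=\pi M/2+\Theta(x)+O(\lambda^2\delta^3|\ln\delta|).
$$

The remainder is $\tilde O(n^{-1/2})$, and (13) becomes (11). ∎

## Appendix 2

This appendix solves the evolution in one sector. We first treat short times. For $v=R\tanh s$ put

$$
h_t(v)=(2/\pi)^{1/4}\cosh s\;e^{-R^2(s-t)^2},
$$

and put $h_t=0$ for $|v|\ge R$. This function is smooth and normalized.

**Lemma 2.** *For $|t|\le S$, $\;e^{itK_N/\lambda}|0\rangle=h_t+\tilde O(n^{-1/2})$.*

*Proof.* Let $K'=\hat a_2^\dagger(N-\frac12-2\hat n_2)+\text{h.c.}$ Using $\hat n_2=\hat u^2+\hat v^2-\frac12$, we find

$$
K'=K^0-4\hat u^3,\qquad K^0=2i\big[(R^2-v^2)\partial_v-v\big].
$$

Since $iK^0/\lambda=-\partial_s+\tanh s$, the equation $\partial_th_t=iK^0h_t/\lambda$ holds exactly. Taylor expansion gives $\|h_0-|0\rangle\|=O(1/n)$. By Duhamel's formula it suffices to show that $(K_N-K^0)h_t\lesssim1$.

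Put $z=R(s-t)$ and $\hat v_t=\hat v-R\tanh t$. Then $\hat u=\frac i2\cosh^2s\,\partial_z$, $|v_t|\le|z|$ and $\cosh s\le e^{S+|z|/R}$. As $h_t$ contains the factor $e^{-z^2}$, every monomial of bounded degree in $\hat u$ and $\hat v_t$ maps $h_t$ to a vector of norm $\lesssim1$. In particular $\hat u^3h_t\lesssim1$. With $\bar k=R^2\tanh^2t$ we have $\hat n_2-\bar k=2R\hat v_t\tanh t+\hat v_t^2+\hat u^2-\frac12$, so also

$$
(\hat n_2-\bar k)^4h_t\lesssim n^2. \tag{14}
$$

Let $d_k=\langle k+1|K_N-K'|k\rangle$. There are two cases.

- If $|k-\bar k|\le\frac14R^2\operatorname{sech}^2t$, then $N-2k\ge R^2\operatorname{sech}^2t$, and $|d_k|\le\sqrt{k+1}/(N-2k)\lesssim n^{-1/2}$.
- Otherwise $n+k\lesssim|k-\bar k|$, and $|d_k|\le C(n+k)^{3/2}\lesssim n^{-5/2}(k-\bar k)^4$.

Hence $|d_k|+|d_{k-1}|\lesssim n^{-1/2}[1+(k-\bar k)^4/n^2]$ for all $k$. By (14), $(K_N-K')h_t\lesssim n^{-1/2}$. ∎

**Lemma 3.** *Let $f_{N,\sigma}(v)=\chi(\xi)\sqrt{p(v)/2}\;e^{-i\sigma\vartheta}$, with (3) and (4) evaluated at $R_N$ and $y_N$. Then*

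$$
e^{i\tau K_N}|0\rangle=\sum_{\sigma=\pm1}i^{\sigma\ell N}f_{N,\sigma}+O(\Lambda^{-1/2}). \tag{15}
$$

*Proof.* For $E=Mx$ define $F_\sigma(E)=\chi(\sigma x)\exp\{i[\tau E-\ell\Theta(x)-\sigma\ell\pi/4]\}$. Lemma 1 gives, in operator norm,

$$
e^{i\tau K_N}\chi(\sigma K_N/M)=i^{\sigma\ell N}F_\sigma(K_N)+\tilde O(n^{-1/2}). \tag{16}
$$

We show that $F_\sigma(K_N)$ involves only short times. Let $\gamma(x)=(2\pi)^{-1/4}e^{-x^2/4}$, and for $j=1$ or $j=\gamma$ put

$$
I_j(t)=e^{-i\sigma\ell\pi/4}\int\chi(\sigma x)\,j(x)\,e^{iRx[y-t+\ell(\ln|x|-1)]}\,dx .
$$

Since $E/\lambda=Rx$, Fourier inversion gives

$$
F_\sigma(K_N)=\frac R{2\pi}\int I_1(t)\,e^{itK_N/\lambda}\,dt. \tag{17}
$$

For $|t|>S$, the derivative of the phase has modulus at least $R|t|/2$ on the support of the integrand. Three integrations by parts give $I_j(t)\lesssim(R|t|)^{-3}$.

For $|t|\le S$, put $\xi=e^{(t-y)/\ell}$ and $x=\sigma\xi z$. The phase becomes $\sigma\ell R\xi\,z(\ln z-1)$. The substitution $z\ln z-z+1=\varpi^2/2$ makes it exactly quadratic. The numbers $\xi^{\pm1}$, the length of the support and the derivatives of the new amplitude are all $\lesssim1$. Stationary phase therefore gives, uniformly,

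$$
I_j(t)=\sqrt{\frac{2\pi\xi}{\ell R}}\;\chi(\xi)\,j(\xi)\,e^{-i\sigma[\ell R\xi+(\ell-1)\pi/4]}+\tilde O(R^{-3/2}). \tag{18}
$$

Thus the weight $RI_1$ in (17) has $L^1$ norm $\tilde O(n^{1/4})$ on $[-S,S]$ and $\tilde O(1/n)$ outside. By Lemma 2,

$$
F_\sigma(K_N)|0\rangle=\frac R{2\pi}\int I_1(t)\,h_t\,dt+\tilde O(n^{-1/4})=\frac{\cosh s}{\sqrt{2\pi}}\,I_\gamma(s)+\tilde O(n^{-1/4}),
$$

where the Gaussian integral over $t$ has been done exactly. Inserting (18) and the bound for $|s|>S$, and using $dv=R\operatorname{sech}^2s\,ds$, we obtain $F_\sigma(K_N)|0\rangle=f_{N,\sigma}+\tilde O(n^{-1/4})$.

It remains to remove the cutoff. By (3), $\|f_{N,\sigma}\|^2=\frac12-O(1/\Lambda)$. The two signs $\sigma$ correspond to orthogonal spectral subspaces. So $\|\chi(|K_N|/M)|0\rangle\|^2=1-O(1/\Lambda)$. Since $(1-\chi)^2\le1-\chi^2$, the rest of the initial state has norm $O(\Lambda^{-1/2})$. Summing (16) over $\sigma$ proves (15). ∎

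## Appendix 3

This appendix assembles the sectors and proves the Theorem. From here on $R$, $\lambda$ and $y$ have their meaning in Section II. Define

$$
G(d)=(2\pi n)^{-1/4}e^{-d^2/4n},\qquad \theta(v)=\frac{\xi(\Delta+\sinh s\cosh s)}{4R}=\frac\mu\beta .
$$

For $|s|\le S$ we have $\theta\lesssim n^{-1/2}$ and $n\lesssim\beta^2=n-2v^2$.

**Lemma 4.** *For $|s|\le S$ and any real $\theta'\lesssim n^{-1/2}$,*

$$
\sum_{m\ge0}G(m-\beta^2)\,e^{i\theta'(m-\beta^2)}|m\rangle=D(\beta)D(i\theta'\beta)|0_s\rangle+\tilde O(n^{-1/2}). \tag{19}
$$

*Proof.* Let $Z$ be the left side at $\theta'=0$, and put $d=m-\beta^2$. The norm of $Z$ is 1 up to an exponentially small term. Expand $\sqrt m$, $\sqrt{m+1}$ and $G(d\pm1)$ to first order. Up to $\tilde O(n^{-1/2})$ in $\ell^2$,

$$
(\hat XZ)_m=\Big(\beta+\frac d{2\beta}\Big)G(d),\qquad (i\hat YZ)_m=-\frac{\beta d}{2n}\,G(d).
$$

The operator $B=(\hat X-\beta)/\cosh s+i\hat Y\cosh s$ satisfies $[B,B^\dagger]=1$ and annihilates $D(\beta)|0_s\rangle$. Since $\beta\cosh s=\sqrt n$, the displayed terms cancel in $BZ$, so $BZ=\tilde O(n^{-1/2})$.

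The operator $B^\dagger B$ has spectral gap 1, and both vectors are real in the Fock basis. Hence $Z=\pm D(\beta)|0_s\rangle+\tilde O(n^{-1/2})$. The sign is plus, because $\langle\beta|Z\rangle>0$ and $\langle0|0_s\rangle\ge(\cosh s)^{-1/2}$.

For general $\theta'$ use $D(\beta)^\dagger(\hat n_1-\beta^2)D(\beta)=2\beta\hat X+\hat n_1$ and $e^{2i\theta'\beta\hat X}=D(i\theta'\beta)$. By Duhamel's formula, dropping $\theta'\hat n_1$ from the exponent costs $\tilde O(n^{-1/2})$, since $\theta'\beta\lesssim1$. ∎

*Step 1: dependence on $N$.* Let $f_\sigma$ be the function of Lemma 3 evaluated at $R$ and $y$. At fixed $v$ and $\tau$,

$$
\partial_Rs=-\frac{\sinh s\cosh s}R,\qquad \partial_Ry=\frac{\lambda\tau-\ell}R,\qquad \partial_R\vartheta=-\xi(\Delta+\sinh s\cosh s).
$$

For $|s|\le S$, each further derivative in $R$ gains a factor $\tilde O(1/R)$. Also $R_N-R=(N-n)/4R+\tilde O(1/R)\lesssim1$. Taylor's formula gives, in $L^2$,

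$$
f_{N,\sigma}=e^{i\sigma(N-n)\theta}f_\sigma+\tilde O(n^{-1/2}).
$$

By Lemma 4 with $s=0$, the amplitudes of the input coherent state equal $G(N-n)$ up to $\tilde O(n^{-1/2})$ in $\ell^2$. By Chebyshev's inequality, the sectors with $|N-n|>\Lambda\sqrt n$ have total norm $O(1/\Lambda)$.

Embed the pump Fock space in $\ell^2(\mathbb Z)$, and let $J$ be the unitary map $|N\rangle|k\rangle\mapsto|N-2k\rangle|k\rangle$. Lemma 3 now gives

$$
\Psi=\sum_\sigma i^{\sigma\ell\hat N}JA_\sigma+O(\Lambda^{-1/2}),\qquad A_\sigma(N,v)=G(N-n)\,e^{i\sigma(N-n)\theta(v)}f_\sigma(v). \tag{20}
$$

*Step 2: replacing $\hat n_2$ by $v^2$ in $J$.* Define

$$
B_\sigma(m,v)=G(m-\beta^2)\,e^{i\sigma(m-\beta^2)\theta(v)}f_\sigma(v).
$$

We claim that $JA_\sigma=B_\sigma+\tilde O(n^{-1/2})$. Apply the unitary transform $(2\pi)^{-1/2}\sum_me^{-im\varphi}$, with $|\varphi|\le\pi$. It turns $J$ into $e^{2i\varphi\hat n_2}$. By Poisson summation, up to exponentially small terms and the common factor $e^{-in\varphi}$, the transforms of $JA_\sigma$ and $B_\sigma$ are

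$$
e^{2i\varphi\hat n_2}g_\varphi\quad\text{and}\quad e^{2i\varphi v^2}g_\varphi,\qquad g_\varphi(v)=(2n/\pi)^{1/4}e^{-n(\varphi-\sigma\theta(v))^2}f_\sigma(v).
$$

By Duhamel's formula, their difference has norm at most

$$
2|\varphi|\sup_{|\varphi'|\le|\varphi|}\big\|(\hat u^2-\tfrac12)\,e^{2i\varphi'v^2}g_\varphi\big\| .
$$

On the support of $f_\sigma$ we have $|v|\le R$ and $\partial_v\vartheta=\xi\cosh^2s\lesssim1$. The first two $v$-derivatives of $\sqrt n\,\theta$ are also $\lesssim1$. With $z=\sqrt n\,(\varphi-\sigma\theta)$ we have $\sqrt n|\varphi|\lesssim1+|z|$. Therefore, pointwise and uniformly in $\varphi'$,

$$
|\varphi|\,\big|(\hat u^2-\tfrac12)e^{2i\varphi'v^2}g_\varphi\big|\lesssim n^{-1/2}\,n^{1/4}R^{-1/2}(1+|z|)^3e^{-z^2}.
$$

Squaring and integrating over $\varphi$ and $|v|<R$ proves the claim. Hence

$$
\Psi=\Psi'+O(\Lambda^{-1/2}),\qquad \Psi'=i^{\ell\hat N}\sum_\sigma\sigma^{\ell\hat n_1}B_\sigma, \tag{21}
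$$

where we used $i^{\sigma\ell\hat N}=i^{\ell\hat N}\sigma^{\ell\hat n_1}$.

*Step 3: conclusion.* The terms with $m<0$ are exponentially small. By Lemma 4, for each $v$ the pump vector in $B_\sigma$ is $f_\sigma(v)\,[D(\beta)D(i\sigma\mu)|0_s\rangle+\tilde O(n^{-1/2})]$. The operator $\sigma^{\ell\hat n_1}$ multiplies both displacements by $\sigma^\ell$ and leaves $|0_s\rangle$ unchanged. This gives (6) with an extra factor $\chi(\xi)$ under the integral.

Removing that factor costs $O(\Lambda^{-1/2})$, because $\|C_v\|^2\le2$ and $\int(1-\chi)^2p\,dv=O(1/\Lambda)$. The Theorem follows with $c=\varepsilon/2$. ∎

## Appendix 4

This appendix proves Corollaries 1 and 2. The rotation $i^{\ell\hat N}$ acts separately on the two modes and affects neither statement, so we omit it. The amplitudes of $\Psi'$ in (21) then vanish for $|s|>S$ and satisfy

$$
|\Psi'(m,v)|\le\sqrt{2p(v)}\;G(m-\beta^2). \tag{22}
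$$

*Proof of Corollary 1.* Conservation of $\hat N$ gives $\|\hat n_1\Psi\|\le n+1$, so $\langle\hat n_1\rangle=\langle\Psi|\hat n_1|\Psi'\rangle+o(n)$. By (22), $(\hat n_1-\beta^2)\Psi'=O(\sqrt n)$. Using (6) and (21), we find

$$
\frac{\langle\hat n_1\rangle}n=\int P(s)\operatorname{sech}^2s\,\|C_v\|^2\,ds+o(1).
$$

The overlap of the two components of $|C_v\rangle$ has modulus $\exp(-2n\operatorname{sech}^4s)$ for odd $\ell$ and $\exp(-2\mu^2\cosh^2s)$ for even $\ell$. Both tend to zero uniformly for bounded $s$ and $y$, since $\Delta\to\infty$. As $\|C_v\|^2\le2$, Eq. (7) follows. ∎

*Proof of Corollary 2.* Let $\phi$ be a unit pump vector. We use (22), the Cauchy–Schwarz inequality and $\sum_mG(m-\beta^2)\le Cn^{1/4}$ to obtain

$$
\int\Big|\sum_m\phi_m^*\Psi'(m,v)\Big|^2dv\le C\sup_m\int_{-S}^SP(s)\,e^{-(m-n\operatorname{sech}^2s)^2/4n}\,ds .
$$

The density $P$ is bounded. The exponential is at most $e^{-\Lambda^2/4}$ unless $|\operatorname{sech}^2s-m/n|\le\Lambda n^{-1/2}$. On $[-S,S]$ we have $|s|\lesssim|\partial_s\operatorname{sech}^2s|$, so this exceptional set has length $\tilde O(n^{-1/4})$.

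By (21), the fidelity of the pump with $\phi$ is therefore $O(1/\Lambda)$, uniformly in $\phi$. This bounds the largest eigenvalue, and the purity does not exceed the largest eigenvalue. ∎
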